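\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Cloaking an arbitrary object via anomalous localized resonance:\\ one test function suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

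\begin{document}
\maketitle

\begin{abstract}
Nguyen proved that, in the two dimensional quasistatic regime, an annulus of permittivity $-1-i\delta$ hides, as $\delta\to0$, any object of small but fixed size which touches it. We give a short elementary proof. The equation is tested against one explicit function, built from the binomial formula, which vanishes on the object and almost solves the lossless equation. Neither a three spheres inequality nor any form of unique continuation is needed. We obtain the rate $\delta^\gamma$ for all $\gamma<1$, instead of $\gamma<1/2$, with a constant independent of the object. When the binomial formula is replaced by a classical Carleman estimate, the same argument gives Nguyen's two theorems in the finite frequency regime.

\medskip
\noindent{\bf Key words:} cloaking, localized resonance, complementary media, almost holomorphic cut-off, duality.
\end{abstract}

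\tableofcontents

\section{Introduction}

Negative index materials, which go back to Veselago \cite{Veselago}, lead to equations whose leading coefficient changes sign. A small loss $\delta>0$ makes these equations well posed, but the fields may blow up in part of the space as $\delta\to0$. This anomalous localized resonance (ALR) was found for a coated cylinder by Nicorovici, McPhedran, and Milton \cite{NMM}. Milton and Nicorovici \cite{MN} showed that it conceals dipoles placed near the cylinder. The cloaking of sources was then analyzed in \cite{ACKLM,KLSW,Ng-CALR}, among other works.

\medskip
Whether a passive object can be concealed in this way was asked in \cite{MN}. Bruno and Lintner \cite{BL} studied the question numerically, and Bouchitt\'e and Schweizer \cite{BS} treated an inclusion which shrinks with $\delta$. For objects of fixed size, the answer was given by Nguyen \cite{Ng}; see also the survey \cite{Ng-Survey} and the extension to Maxwell's equations in \cite{Ng-Maxwell}. His proof reflects the solution across the interfaces and obtains two Cauchy problems. It controls them by three spheres inequalities with partial data, derived from the inequality of \cite{NN} by means of conformal maps and auxiliary transmission problems. The resonant part of the field is then removed. As far as we know, all earlier proofs rest on inequalities of three spheres type.

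\medskip
In this paper, we prove the three theorems of \cite{Ng} without such inequalities. The following conventions are used throughout.

\begin{notation}
$B(x,R)$ is the open ball with center $x$ and radius $R$, and $B_R=B(0,R)$. The loss satisfies $0<\delta<1$. Functions are complex valued and the dot product is bilinear. A uniformly elliptic matrix $a$ is real, symmetric, and measurable, with $\Lambda^{-1}I\le a\le\Lambda I$ for some $\Lambda\ge1$. We write $W^1(\mR^2)$ for the space of $u\in H^1_{loc}(\mR^2)$ with $\nabla u\in L^2(\mR^2)$.
\end{notation}

Let $0<r_0<r_1<r_2<R_0$, $r_3=r_2^2/r_1$, $x_1\in\partial B_{r_1}$, and $x_2\in\partial B_{r_2}$. The shell $S$ and the region $\cC$ occupied by the object are
\begin{equation}\label{geometry}
S=B_{r_2}\setminus\overline{B_{r_1}},\qquad
\cC=\big(B(x_1,r_0)\cap B_{r_1}\big)\cup\big(B(x_2,r_0)\cap(B_{r_3}\setminus B_{r_2})\big)\subset\mR^2 .
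\end{equation}
We set
\begin{equation}\label{def-s}
s_\delta=-1-i\delta\ \mbox{ in } S,\qquad s_\delta=1\ \mbox{ outside } S,
\end{equation}
and define $s_0$ by the same formula. Here is the main result.

\begin{theorem}\label{thm1}
Let $A_c$ be a uniformly elliptic matrix which equals $I$ outside $\cC$. Let $f\in L^2(\mR^2)$ have zero integral and support in $B_{R_0}\setminus B_{r_3}$, and let $u_\delta,\hat u\in W^1(\mR^2)$ solve
\[
\dive(s_\delta A_c\nabla u_\delta)=f\quad\mbox{and}\quad\Delta\hat u=f\quad\mbox{in }\mR^2 .
\]
If $0<\gamma<1$ and
\begin{equation}\label{r0}
r_0<r_0(\gamma):=\frac{r_1}{4}\Big(1-\sqrt{r_1/r_2}\Big)\,2^{-12/(1-\gamma)},
\end{equation}
then, for every $R>r_3$,
\begin{equation}\label{conclusion}
\|u_\delta-\hat u\|_{H^1(B_R\setminus B_{r_3})}\le C\delta^\gamma\|f\|_{L^2},
\end{equation}
where $C$ depends only on $\gamma$, $r_1$, $r_2$, $R_0$, and $R$.
\end{theorem}

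The equations are understood weakly, with test functions in $W^1(\mR^2)$. They determine $u_\delta$ and $\hat u$ up to constants, which we fix by requiring that $u_\delta-\hat u$ have zero mean on $\partial B_{r_3}$. This is the same as requiring that it vanish at infinity.

Theorem~\ref{thm1} contains \cite[Theorem 1]{Ng}, where $\gamma<1/2$ and $r_0(\gamma)$ is not explicit. Note that $C$ does not depend on the ellipticity constant of the object.

\medskip
The next result contains \cite[Theorem 2]{Ng}.

\begin{theorem}\label{thm2}
Let $k>0$. In the geometry \eqref{geometry}, set $A=I$ and
\[
\Sigma=r_3^2/r_1^2\ \mbox{ in }B_{r_1},\qquad \Sigma=r_2^4/|x|^4\ \mbox{ in }S,\qquad \Sigma=1\ \mbox{ elsewhere}.
\]
Let $(A_c,\Sigma_c)=(A,\Sigma)$ outside $\cC$. In $\cC$, let $A_c$ be uniformly elliptic with constant $\Lambda$ and let $\Sigma_c$ be real with $|\Sigma_c|\le\Lambda$. For $f\in L^2(\mR^2)$ supported in $B_{R_0}\setminus B_{r_3}$, let $u_\delta$ and $\hat u$ be the outgoing solutions of
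\[
\dive(s_\delta A_c\nabla u_\delta)+k^2s_0\Sigma_cu_\delta=f\quad\mbox{and}\quad\Delta\hat u+k^2\hat u=f\quad\mbox{in }\mR^2 .
\]
For each $0<\gamma<1$ there is $r_*>0$, depending only on $\gamma$, $r_1$, and $r_2$, such that \eqref{conclusion} holds whenever $r_0<r_*$. The constant $C$ depends only on $\gamma$, $r_1$, $r_2$, $R_0$, $R$, $k$, and $\Lambda$.
\end{theorem}

Outgoing means that $\partial_ru-iku=o(r^{(1-d)/2})$ as $r=|x|\to\infty$ in $\mR^d$. The third theorem of \cite{Ng}, on doubly complementary media in two and three dimensions, is contained in Theorem~\ref{thm3} below.

\medskip
The idea of the proofs is as follows. An equation does not see the object when it is tested against a function which vanishes on $\cC$. We would like this function to solve the lossless equation as well. Unique continuation rules this out, but an error of size $\delta^{1-\eta}$ can be reached by a function of size $\delta^{-\eta}$, with $\eta>0$ as small as we wish. Testing against it bounds the scattered field by $\delta^{1-\eta}$ times the total field. The energy identity then closes the estimate.

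Several ingredients are borrowed. Reflections are Nguyen's basic tool \cite{Ng-Complementary,Ng}, and they also underlie the folded geometries of \cite{Folded}. The use of the energy identity to close the estimate, and the passage to a thin domain by a conformal map in Theorem~\ref{thm2}, come from \cite{Ng}. Trial functions made of lossless waves were used for sources by Kohn, Lu, Schweizer, and Weinstein \cite{KLSW}. Guevara Vasquez, Milton, and Onofrei \cite{GMO1,GMO2} designed active cloaks by multiplying a holomorphic field by a polynomial which is nearly $0$ on one disk and nearly $1$ on another. Our function \eqref{def-P} is a close relative of their polynomial. What we add is the use of such a multiplier, folded across the shell, as a test function for the passive problem.

\medskip
Section~\ref{sect-static} contains the whole proof of Theorem~\ref{thm1}. Section~\ref{sect-freq} states Theorem~\ref{thm3} and proves it together with Theorem~\ref{thm2}.

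\section{Cloaking an object via ALR in the quasistatic regime}\label{sect-static}

We identify $\mR^2$ with $\mC$ and define the folding map
\begin{equation}\label{def-T}
T(z)=\begin{cases} r_3z/r_1 & \mbox{for } |z|\le r_1,\\ r_2^2/\bar z & \mbox{for } r_1\le|z|\le r_2,\\ z & \mbox{for } |z|\ge r_2.\end{cases}
\end{equation}
It is continuous, is bi-Lipschitz on each of the three pieces, and maps $\overline{B_{r_3}}$ onto itself. It is holomorphic where $s_0=1$ and antiholomorphic where $s_0=-1$. Set
\[
\cD\Phi=s_0\nabla\Phi-i\nabla^\perp\Phi,\qquad\mbox{where }\nabla^\perp=(-\partial_2,\partial_1).
\]
The operator $\cD$ obeys the product rule and the chain rule. The Cauchy--Riemann equations give
\begin{equation}\label{CR}
\nabla h=i\nabla^\perp h\quad\mbox{and}\quad\cD(h\circ T)=0\qquad\mbox{for holomorphic }h.
\end{equation}
In this section, $\eta=(1-\gamma)/2$, and $C$ denotes constants as in Theorem~\ref{thm1}.

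\subsection{A useful lemma}

\begin{lemma}\label{lem-chi}
Assume \eqref{r0}. There is a Lipschitz function $\chi:\mC\to\mC$ such that $\chi=0$ on $\cC$, $\chi=1$ for $|z|\ge\sqrt{r_2r_3}$, and
\[
|\chi|+|\nabla\chi|\le C\delta^{-\eta},\qquad|\cD\chi|\le C\delta^{1-\eta}.
\]
\end{lemma}

\begin{proof}
Let $n\ge1$ be the integer with $8^{n-1}<\delta^{-\eta}\le8^n$, and let $\eps=8^{-1/\eta}$, so that $\eps^n\le\delta$. For $\Re\zeta\ge0$, set
\begin{equation}\label{def-P}
P(\zeta)=\frac1{(1+\zeta)^{2n}}\sum_{j=n}^{2n}\binom{2n}{j}\zeta^j .
\end{equation}
By the binomial formula, $1-P$ is the same expression with the sum taken over $0\le j<n$. Since $|1+\zeta|\ge\max\{1,|\zeta|\}$, estimating term by term gives
\[
|P|\le4^n\min\{1,|\zeta|^n\},\qquad|1-P|\le4^n\min\{1,|\zeta|^{-n}\},\qquad|P'|\le4n\,4^n\le2\cdot8^n .
\]
Fix smooth functions $\alpha,\beta:\mC\to[0,1]$, independent of $\delta$, with $\alpha=0$ in $B_{\eps/2}$, $\alpha=1$ outside $B_\eps$, $\beta=1$ in $B_{1/\eps}$, and $\beta=0$ outside $B_{2/\eps}$. The function $\theta=\alpha\beta P+1-\beta$ equals $0$ for $|\zeta|\le\eps/2$ and $1$ for $|\zeta|\ge2/\eps$. Moreover $\bar\partial\theta=P\,\bar\partial\alpha+(P-1)\,\bar\partial\beta$. Hence, for $\Re\zeta\ge0$,
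\begin{equation}\label{theta}
|\theta|+|\nabla\theta|\le C8^n\le C\delta^{-\eta},\qquad|\bar\partial\theta|\le C(4\eps)^n\le C\delta^{1-\eta}.
\end{equation}

We now carry $\theta$ to the two interfaces. Set
\begin{equation}\label{def-omega}
\rho=1-\sqrt{r_1/r_2},\qquad\omega_1(z)=1-z/T(x_1),\qquad\omega_2(z)=1-x_2/z .
\end{equation}
Let $\omega=\omega_1\circ T$ for $|z|<\sqrt{r_1r_2}$ and $\omega=\omega_2\circ T$ for $|z|>\sqrt{r_1r_2}$. In these two regions $\nabla\omega$ is bounded, $\cD\omega=0$, and
\[
|1-\omega|=\min\{|z|/r_j,\ r_j/|z|\},\quad\mbox{with $j=1$ and $j=2$ respectively}.
\]
Thus $\Re\omega\ge0$. Also $|\omega|\ge\rho$ for $|z|\ge\sqrt{r_2r_3}$, and the same holds for both one-sided limits on $|z|=\sqrt{r_1r_2}$. Therefore
\[
\chi=\theta\Big(\frac{2\omega}{\rho\eps}\Big)
\]
is Lipschitz and equals $1$ for $|z|\ge\sqrt{r_2r_3}$. On $\cC$ we have $\omega=1-z/x_1$ or $\omega=1-x_2/z$. So $|\omega|\le r_0/r_1<\rho\eps^2/4$ there by \eqref{r0}, and $\chi=0$. The bounds follow from \eqref{theta} and the chain rule, because $\cD\omega=0$ leaves only the term with $\bar\partial\theta$ in $\cD\chi$.
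\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Assume that $\|f\|_{L^2}=1$ and write $u=u_\delta$. Let $V\in W^1(\mR^2)$ be equal to $\overline{u-\hat u}$ outside $B_{r_3}$ and harmonic in $B_{r_3}$. Set
\[
X^2=\int_{\mR^2}|\nabla V|^2,\qquad Y^2=\int_{\mR^2}A_c\nabla u\cdot\nabla\bar u .
\]
Since $V$ has zero mean on $\partial B_{r_3}$, Poincar\'e's inequality gives $\|V\|_{H^1(B_R)}+\|V\|_{L^2(B_{R_0})}\le CX$. It is therefore enough to show that $X\le C\delta^\gamma$.

\medskip
\noindent{\it Step 1: the test function.} In $B_{r_3}$, write $V=h_1+\overline{h_2}$ with $h_j$ holomorphic and $h_j(0)=0$, so that $\|h_j\|_{H^1(B_{r_3})}\le CX$. Define
\[
w=(h_1\circ T)\chi+\overline{(h_2\circ T)\chi},\qquad e=(h_1\circ T)\cD\chi+\overline{(h_2\circ T)\cD\chi}\qquad\mbox{in }B_{r_3},
\]
and $w=V$, $e=0$ outside $B_{r_3}$. By Lemma~\ref{lem-chi}, $w\in W^1(\mR^2)$, both $w$ and $e$ vanish on $\cC$, and
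\begin{equation}\label{est-w}
\delta\|\nabla w\|_{L^2(S)}+\|e\|_{L^2}\le C\delta^{1-\eta}X .
\end{equation}
For $\Phi_j=(h_j\circ T)\chi$, the identities \eqref{CR} give
\[
s_0\nabla\Phi_j=\cD\Phi_j+i\nabla^\perp\Phi_j=(h_j\circ T)\cD\chi+\nabla h_j+i\nabla^\perp(\Phi_j-h_j)\quad\mbox{in }B_{r_3}.
\]
As $\Phi_j-h_j$ has compact support in $B_{r_3}$, the last term is orthogonal to all gradients. Adding the identity for $j=1$ to the conjugate of the one for $j=2$, we obtain
\begin{equation}\label{almost}
\int_{\mR^2}s_0\nabla u\cdot\nabla w=\int_{\mR^2}\nabla u\cdot(\nabla V+e).
\end{equation}

\noindent{\it Step 2: testing with $w$.} Since $w=0$ on $\cC$ and $w=V$ on $\supp f$, the equations of $u$ and $\hat u$ give
\[
\int_{\mR^2}s_0\nabla u\cdot\nabla w-i\delta\int_S\nabla u\cdot\nabla w=-\int_{\mR^2}fV=\int_{\mR^2}\nabla\hat u\cdot\nabla V .
\]
Together with \eqref{almost}, this yields
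\[
\int_{\mR^2}\nabla(u-\hat u)\cdot\nabla V=i\delta\int_S\nabla u\cdot\nabla w-\int_{\mR^2\setminus\cC}\nabla u\cdot e .
\]
The left-hand side equals $X^2$, because $u-\hat u-\overline V\in H^1_0(B_{r_3})$ and $V$ is harmonic in $B_{r_3}$. The right-hand side involves $\nabla u$ only where $A_c=I$. By \eqref{est-w},
\begin{equation}\label{key1}
X\le C\delta^{1-\eta}Y .
\end{equation}

\noindent{\it Step 3: testing with $\bar u$.} On $\supp f$ we have $\bar u=\overline{\hat u}+V$. Hence
\[
\int_{\mR^2}s_\delta A_c\nabla u\cdot\nabla\bar u=\int_{\mR^2}|\nabla\hat u|^2-\int_{\mR^2}fV .
\]
The first term on the right is real and at most $C$, and the second has modulus at most $CX$. Multiply by $1+2i/\delta$ and take real parts. Since $\Re[(1+2i/\delta)s_\delta]=1$ everywhere, we get
\begin{equation}\label{key2}
Y^2\le C(1+X/\delta).
\end{equation}
From \eqref{key1} and \eqref{key2}, $X^2\le C\delta^{2-2\eta}+C\delta^{1-2\eta}X$. Therefore $X\le C\delta^{1-2\eta}=C\delta^\gamma$. \qed

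\begin{remark}
By \eqref{key2}, the dissipated power $\delta\int_S|\nabla u_\delta|^2$ is at most $C\delta^\gamma\|f\|_{L^2}^2$.
\end{remark}

\section{Doubly complementary media in the finite frequency regime}\label{sect-freq}

Let $d=2,3$ and $k>0$. Let $A$ be a uniformly elliptic matrix and let $\Sigma$ be a function lying between two positive constants, with $(A,\Sigma)=(I,1)$ for large $|x|$. Given bounded Lipschitz domains $\Omega_1\Subset\Omega_2\Subset\Omega_3=B_{r_3}$, set
\[
S=\Omega_2\setminus\overline{\Omega_1},\qquad E=\Omega_3\setminus\overline{\Omega_2},
\]
and define $s_\delta$ by \eqref{def-s}. For a bi-Lipschitz map $F$, the push-forward of $(A,\Sigma)$ is
\[
F_*(A,\Sigma)=\Big(\frac{\nabla F\,A\,\nabla F^{\mathsf T}}{|\det\nabla F|},\ \frac{\Sigma}{|\det\nabla F|}\Big)\circ F^{-1}.
\]

\begin{definition}\label{def-DCM}
The medium $(s_0A,s_0\Sigma)$ is \emph{doubly complementary} if there is a continuous map $T:\mR^d\to\mR^d$, equal to the identity outside $\Omega_2$, whose restrictions $T_1:S\to E$ and $T_2:\Omega_1\to\Omega_3$ are bi-Lipschitz bijections satisfying
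\[
(T_1)_*(A,\Sigma)=(T_2)_*(A,\Sigma)=(A,\Sigma)\quad\mbox{in }E .
\]
We then set $(\hat A,\hat\Sigma)=(T_2)_*(A,\Sigma)$ in $\Omega_3$, $(\hat A,\hat\Sigma)=(A,\Sigma)$ elsewhere, and $\hat L=\dive(\hat A\nabla\,\cdot\,)+k^2\hat\Sigma$.
\end{definition}

This covers the definition in \cite{Ng}: with the notation used there, take $T_1=F$ and $T_2=G\circ F$. The pair $(A,\Sigma)$ of Theorem~\ref{thm2} is an example, with $T$ given by \eqref{def-T} and $(\hat A,\hat\Sigma)=(I,1)$.

An object in a set $\cC\subset\Omega_1\cup E$ (up to a null set) is described by a uniformly elliptic matrix $A_c$ and a real bounded function $\Sigma_c$ which agree with $(A,\Sigma)$ outside $\cC$. For $f\in L^2(\mR^d)$ supported in $B_{R_0}\setminus B_{r_3}$, we denote by $u_\delta$ and $\hat u$ the outgoing solutions of
\[
\dive(s_\delta A_c\nabla u_\delta)+k^2s_0\Sigma_cu_\delta=f\quad\mbox{and}\quad\hat L\hat u=f\quad\mbox{in }\mR^d .
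\]
When $d=3$ we assume, as in \cite{Ng}, that $A_c$ and $\hat A$ are piecewise $C^1$, so that outgoing solutions are unique. The following result contains \cite[Theorem 3]{Ng}.

\begin{theorem}\label{thm3}
Let $0<s<r_1$ and $6r_1<r_2<r_3<R_0$, and put $H_t=\{(x',x_d):|x'|<s,\ x_d\ge t\}$. Suppose that the medium is doubly complementary with $\Omega_1=B_{r_1}$ and $\Omega_2=B_{r_2}\setminus\overline{H_{2r_1}}$, and that $\cC=H_{2r_1}\setminus H_{3r_1}$. Suppose also that $A$ is Lipschitz in $B(z,r_1)$, where $z=(0,\dots,0,4r_1)$.

For each $0<\gamma<1$ there is $m_*>0$, depending only on $\gamma$, $r_1$, and the ellipticity and Lipschitz constants of $A$ in $B(z,r_1)$, such that \eqref{conclusion} holds whenever $r_1>m_*s$. The constant $C$ is independent of $f$ and $\delta$.
\end{theorem}

Products of solutions are no longer solutions, so Lemma~\ref{lem-chi} needs a substitute. We construct it in the first subsection. The second subsection repeats the three steps of Section~\ref{sect-static}.

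\subsection{Some useful lemmas}

It suffices to treat large $R$, so we fix $R>R_0$ with $(A,\Sigma)=(I,1)$ outside $B_{R-1}$. Let $\cN:H^{1/2}(\partial B_R)\to H^{-1/2}(\partial B_R)$ be the outgoing Dirichlet-to-Neumann map of $\Delta+k^2$. It is bounded and symmetric for the bilinear pairing, and $\Re\langle\cN v,\bar v\rangle\le0\le\Im\langle\cN v,\bar v\rangle$; see \cite{MS}. For $v,\varphi\in H^1(B_R)$, set
\[
b[a,\sigma](v,\varphi)=\int_{B_R}\big(a\nabla v\cdot\nabla\varphi-k^2\sigma v\varphi\big)-\langle\cN v,\varphi\rangle .
\]
We first recall that the scattering problem with a \emph{positive} leading coefficient is well posed.

\begin{lemma}\label{lem-WP}
Let $a$ be uniformly elliptic, and piecewise $C^1$ if $d=3$. Let $\sigma$ be real and bounded. Every $g\in H^1(B_R)'$ equals $b[a,\sigma](v,\cdot)$ for a unique $v\in H^1(B_R)$, and $\|v\|_{H^1(B_R)}\le K\|g\|$. If $d=2$, then $K$ depends only on $k$, $R$, the ellipticity constant of $a$, and $\|\sigma\|_{L^\infty}$.
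\end{lemma}

\begin{proof}
The first assertion is the classical consequence of the Fredholm alternative, Rellich's lemma, and unique continuation. When $d=2$, a solution of $\dive(a\nabla v)+k^2\sigma v=0$ which vanishes on an open set vanishes identically, even for measurable coefficients \cite{Alessandrini}.

If the last assertion failed, there would be $(a_n,\sigma_n)$ with common bounds and $v_n$ of norm $1$ in $H^1(B_R)$ such that $b[a_n,\sigma_n](v_n,\cdot)\to0$ in norm. Along a subsequence, $v_n\rightharpoonup v$ in $H^1$, $v_n\to v$ in $L^2$, and $\sigma_n\to\sigma$ weakly-$*$ in $L^\infty$. In particular $\dive(a_n\nabla v_n)$ converges in $H^{-1}$. By the compactness theorem for $H$-convergence \cite{MT}, a further subsequence satisfies $a_n\nabla v_n\rightharpoonup a\nabla v$ in $L^2$ for some uniformly elliptic $a$. Thus $b[a,\sigma](v,\cdot)=0$, and so $v=0$. Testing with $\bar v_n$ and taking real parts now gives $\nabla v_n\to0$ in $L^2$, a contradiction.
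\end{proof}

The next lemma is the dual form of the classical Carleman estimate with weight $e^{\lambda\psi}$; see \cite{Hormander,FI}. We include the usual proof in order to track the constants. Only compactly supported functions are involved.

\begin{lemma}\label{lem-Carleman}
Let $Q\subset\{y\in\mR^d:|y'|<1,\ |y_d|<1\}$ be open. Let $L=\dive(a\nabla\,\cdot\,)+c$ in $Q$, where $a$ is Lipschitz, $\Lambda^{-1}I\le a\le\Lambda I$, $|\nabla a|\le\Lambda$, and $c$ is real and bounded. Set
\[
\psi=y_1-y_d^2,\qquad\phi=e^{\lambda\psi}.
\]
There are $\lambda\ge3$, depending only on $\Lambda$, and $\tau_0\ge1$, depending only on $\Lambda$ and $\|c\|_{L^\infty}$, with the following property. For $\tau\ge\tau_0$ and $g\in L^2(Q)$, the equation $Lq=g$ has a solution $q\in H^1_{loc}(Q)$ with
\[
\|e^{-\tau\phi}q\|_{L^2(Q)}\le\|e^{-\tau\phi}g\|_{L^2(Q)} .
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{Carleman}
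\|e^{\tau\phi}\varphi\|_{L^2}\le\|e^{\tau\phi}L\varphi\|_{L^2}\quad\mbox{for }\varphi\in C_c^\infty(Q).
\end{equation}
We may take $\varphi$ real. Put $v=e^{\tau\phi}\varphi$, $\xi=a\nabla\psi$, and $\mu=\xi\cdot\nabla\psi\ge\Lambda^{-1}$. Below, $O(1)$ is bounded in terms of $\Lambda$ alone, while $C$ may also depend on $\lambda$ and $\|c\|_{L^\infty}$. We have $|e^{\tau\phi}L\varphi-J_1-J_2|\le C\tau|v|$, where
\[
J_1=\dive(a\nabla v)+\tau^2\lambda^2\phi^2\mu v,\qquad J_2=-2\tau\lambda\phi\,(\xi\cdot\nabla v+\lambda\mu v).
\]
Since $\nabla\phi=\lambda\phi\nabla\psi$, integration by parts gives
\begin{align*}
-2\int\dive(a\nabla v)\,\phi\,\xi\cdot\nabla v&=\int\phi\,\big[2\lambda(\xi\cdot\nabla v)^2-(\lambda\mu+O(1))\,a\nabla v\cdot\nabla v\big],\\
-2\lambda\int\dive(a\nabla v)\,\phi\mu v&=2\lambda\int\phi\mu\,a\nabla v\cdot\nabla v+2\lambda\int v\,a\nabla v\cdot\nabla(\phi\mu),\\
-2\int\phi^3\mu v\,(\xi\cdot\nabla v+\lambda\mu v)&=\int\phi^3(\lambda\mu^2+O(1))\,v^2 .
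\end{align*}
Multiplying the first two lines by $\tau\lambda$ and the third by $\tau^3\lambda^3$, we find
\[
\int J_1J_2\ge\tau\lambda\int\phi\,(\lambda\mu+O(1))\,a\nabla v\cdot\nabla v+\tau^3\lambda^3\int\phi^3(\lambda\mu^2+O(1))\,v^2-C\tau\int|v||\nabla v| .
\]
Fix $\lambda\ge3$ so that both parentheses are at least $1$. For large $\tau$ the last term is absorbed, and $\|J_1+J_2\|_{L^2}^2\ge4\int J_1J_2\ge C^{-1}\tau^3\|v\|_{L^2}^2$. Hence $\|e^{\tau\phi}L\varphi\|_{L^2}\ge(C^{-1}\tau^{3/2}-C\tau)\|v\|_{L^2}$, and \eqref{Carleman} follows.

By \eqref{Carleman}, the functional $e^{\tau\phi}L\varphi\mapsto\int g\varphi$ has norm at most $\|e^{-\tau\phi}g\|_{L^2}$ on a subspace of $L^2(Q)$. Representing it by $e^{-\tau\phi}q$, we obtain $q\in L^2(Q)$ with the stated bound and with $\int qL\varphi=\int g\varphi$. By density, this identity holds for all $\varphi\in H^2(Q)$ with compact support.

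Finally, let $B\Subset Q$ be a ball and let $\theta\in C_c^\infty(B)$. Testing with $\theta\varphi$ shows that $|\int\theta q\,\dive(a\nabla\varphi)|\le C_{\theta,q,g}\|\varphi\|_{H^1}$ for $\varphi\in H^2(B)\cap H^1_0(B)$. The operator $\dive(a\nabla\,\cdot\,)$ is an isomorphism from $H^1_0(B)$ onto $H^{-1}(B)$, and from $H^2(B)\cap H^1_0(B)$ onto $L^2(B)$. Therefore $\theta q\in H^1_0(B)$.
\end{proof}

We can now cut off a solution across a thin tube, at small cost. This is a quantitative Runge approximation; obtaining such results by duality is standard, see \cite{RS}.

\begin{lemma}\label{lem-tube}
Let $0<\eta<1$ and $\Lambda\ge1$. There is $m\ge4$, depending only on $\eta$ and $\Lambda$, such that the following holds for $\ell>ms>0$. Let $Q=\{|y'|<2s,\ |y_d|<\ell\}$ and let $L=\dive(a\nabla\,\cdot\,)+c$ in $Q$, with $a$ Lipschitz, $\Lambda^{-1}I\le a\le\Lambda I$, $\ell|\nabla a|\le\Lambda$, and $c$ real and bounded. Let $D\subset Q\cap\{|y'|<s\}$ be open and let $V\in H^1(D)$ satisfy $LV=0$ in $D$.

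Then there is $p\in H^1(D)$ with $p=V$ for $y_d<-3\ell/4$, $p=0$ for $y_d>3\ell/4$, and
\[
\delta\|p\|_{H^1(D)}+\|Lp\|_{L^2(D)}\le C\delta^{1-\eta}\|V\|_{H^1(D)} .
\]
Here $C$ depends only on $\eta$, $\Lambda$, $s$, $\ell$, and $\|c\|_{L^\infty}$.
\end{lemma}

\begin{proof}
By scaling we may assume that $\ell=1$ and $\|V\|_{H^1(D)}=1$. Take $\lambda$ and $\tau_0$ from Lemma~\ref{lem-Carleman}. Choose $m\ge4$ so that $\kappa:=e^{2\lambda s}-e^{-2\lambda s}\le\eta/2$ whenever $s<1/m$. Fix smooth functions $\alpha,\beta$ of $y_d$ with $\alpha=1$ for $y_d\le-s$, $\alpha=0$ for $y_d\ge s$, $\beta=1$ for $|y_d|\le2/3$, and $\beta=0$ for $|y_d|\ge3/4$.

Let $g=L(\alpha V)$ in $D$ and $g=0$ in $Q\setminus D$. Then $\|g\|_{L^2}\le C$, and $g$ is supported in $\{|y'|\le s,\ |y_d|\le s\}$. Let $q$ be given by Lemma~\ref{lem-Carleman} with $\tau=\tau_0+2\ln(1/\delta)$. With $Q'=Q\cap\{|y_d|>1/2\}$, we have
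\[
\phi\ge e^{-2\lambda s}\ \mbox{ on }\supp g,\qquad\phi\le e^{2\lambda s}\ \mbox{ on }Q,\qquad\phi\le e^{2\lambda s-\lambda/4}\le e^{2\lambda s}-\tfrac12\ \mbox{ on }Q' .
\]
It follows that
\[
\|q\|_{L^2(Q)}\le Ce^{\kappa\tau}\le C\delta^{-\eta},\qquad\|q\|_{L^2(Q')}\le Ce^{(\kappa-1/2)\tau}\le C\delta^{1-\eta}.
\]
By Caccioppoli's inequality, and since $g=0$ in $Q'$, the same two bounds hold for the $H^1$ norms of $q$ on $\{|y'|<s,\ |y_d|<3/4\}$ and on $\{|y'|<s,\ 2/3<|y_d|<3/4\}$ respectively. The function $p=\alpha V-\beta q$ has all the required properties, because $Lp=-2a\nabla\beta\cdot\nabla q-q\dive(a\nabla\beta)$ in $D$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm2} and \ref{thm3}}

Let $\eta=(1-\gamma)/2$. Both theorems follow from the next statement.

\begin{proposition}\label{pro}
Let the medium be doubly complementary, and suppose that $\cC_1=T(\cC\cap\Omega_1)$ and $\cC_2=\cC\cap E$ lie in $E$. Assume that for every $V\in H^1(E)$ with $\hat LV=0$ in $E$ there are $p_1,p_2\in H^1(E)$ such that $p_j=V$ on $\cC_j$, $p_1=0$ near $\partial\Omega_2$, $p_2=0$ near $\partial\Omega_3$, and
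\begin{equation}\label{hyp}
\delta\|p_j\|_{H^1(E)}+\|\hat Lp_j\|_{L^2(E)}\le M\delta^{1-\eta}\|V\|_{H^1(E)}\quad\mbox{for }j=1,2 .
\end{equation}
Then \eqref{conclusion} holds with $C$ independent of $f$ and $\delta$. The object enters $C$ only through $M$ and the constant $K$ of Lemma~\ref{lem-WP} for $(A_c,s_0\Sigma_c)$.
\end{proposition}

\begin{proof}
Assume that $\|f\|_{L^2}=1$. Write $u=u_\delta$, $v=u-\hat u$, $X=\|v\|_{H^1(B_R\setminus\Omega_3)}$, and $Y=\|u\|_{H^1(B_R)}$. With $b_\delta=b[s_\delta A_c,s_0\Sigma_c]$ and $\hat b=b[\hat A,\hat\Sigma]$, the equations read
\[
b_\delta(u,\varphi)=\hat b(\hat u,\varphi)=-\int f\varphi\quad\mbox{for }\varphi\in H^1(B_R).
\]

\noindent{\it Step 1: the test function.} By Lemma~\ref{lem-WP} and the symmetry of $\hat b$, there is $V$ with $\|V\|_{H^1(B_R)}\le CX$ and
\[
\hat b(\varphi,V)=\int_{B_R\setminus\Omega_3}\big(\nabla\varphi\cdot\nabla\bar v+\varphi\bar v\big)\quad\mbox{for }\varphi\in H^1(B_R).
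\]
In particular $\hat LV=0$ in $\Omega_3$. Take the corresponding $p_1$ and $p_2$, extend $p_1$ by zero to $\Omega_2$, and set
\[
w=\begin{cases}
V&\mbox{in }B_R\setminus\Omega_3,\\
V-p_2&\mbox{in }E,\\
(V-p_1-p_2)\circ T&\mbox{in }S,\\
(V-p_1)\circ T&\mbox{in }\Omega_1 .
\end{cases}
\]
The traces match, since $T$ fixes $\partial\Omega_2$ and maps $\partial\Omega_1$ onto $\partial\Omega_3$. So $w\in H^1(B_R)$, and $w=0$ on $\cC$.

\medskip
\noindent{\it Step 2: testing with $w$.} Let $u_j=u\circ T_j^{-1}$. Then $u_1=u$ on $\partial\Omega_2$ and $u_1=u_2$ on $\partial\Omega_3$. As in \cite{Ng}, let $U$ equal $u$ outside $\Omega_3$, $u-u_1+u_2$ in $E$, and $u_2$ in $\Omega_2$; it belongs to $H^1(B_R)$. Denote by $\hat b_E$ the volume integral in $\hat b$, restricted to $E$. Changing variables by $T_1$ in $S$ and by $T_2$ in $\Omega_1$, we get
\[
b[s_0A,s_0\Sigma](u,w)=\hat b(U,V)-\hat b_E(u-u_1,p_2)-\hat b_E(u_2-u_1,p_1).
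\]
Since $w=0$ on $\cC$ and $w=V$ on $\supp f$, the left-hand side equals $\hat b(\hat u,V)+i\delta\int_SA\nabla u\cdot\nabla w$. In each term $\hat b_E$, the first argument vanishes on one of $\partial\Omega_2$, $\partial\Omega_3$ and the second vanishes near the other. Integrating by parts, we obtain
\[
X^2=\hat b(U-\hat u,V)=i\delta\int_SA\nabla u\cdot\nabla w-\int_E\big[(u-u_1)\hat Lp_2+(u_2-u_1)\hat Lp_1\big].
\]
By \eqref{hyp}, $X\le C\delta^{1-\eta}Y$.

\medskip
\noindent{\it Step 3: testing with $\bar u$.} The imaginary part of $b_\delta(u,\bar u)-\hat b(\hat u,\overline{\hat u})=-\int f\bar v$ is
\begin{equation}\label{energy}
\delta\int_SA\nabla u\cdot\nabla\bar u+\Im\langle\cN v,\bar v\rangle=\Im\Big(\int f\bar v-\langle\cN v,\overline{\hat u}\rangle-\langle\cN\hat u,\bar v\rangle\Big).
\end{equation}
Hence $\delta\|\nabla u\|_{L^2(S)}^2\le CX$. Next, we rewrite the equation of $u$ with a positive leading coefficient:
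\begin{equation}\label{flip}
b[A_c,s_0\Sigma_c](u,\varphi)=-\int f\varphi+(2+i\delta)\int_SA\nabla u\cdot\nabla\varphi .
\end{equation}
Lemma~\ref{lem-WP} gives $Y\le C(1+\|\nabla u\|_{L^2(S)})$, so that $Y^2\le C(1+X/\delta)$. We have recovered \eqref{key1} and \eqref{key2}, and therefore $X\le C\delta^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We check the assumption of Proposition~\ref{pro}. As $\cC_1$ is empty, take $p_1=0$. Use the coordinates $y=x-z$, and let $\ell=r_1/2$, $a=A$, and $c=k^2\Sigma$. Let $m$ be given by Lemma~\ref{lem-tube}, and set $m_*=2m$. If $r_1>m_*s$, then $\ell>ms$ and $Q\subset B(z,r_1)$.

The set $D=Q\cap E=\{|y'|<s,\ |y_d|<\ell\}$ is the middle section of the slot $H_{2r_1}\cap B_{r_2}$, and $L=\hat L$ there. Let $p_2$ be the function $p$ of Lemma~\ref{lem-tube} in $D$. Extend it by $V$ to the part of the slot below $D$, which contains $\cC$, and by zero to the rest of $E$. Then $p_2$ has the required properties.
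\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Here $E=B_{r_3}\setminus\overline{B_{r_2}}$ and $\hat L=\Delta+k^2$. Let $\rho$, $\omega_1$, and $\omega_2$ be as in \eqref{def-omega}. Then $\Re\omega_j>0$ in $E$ and $|\omega_j|\le r_0/r_1$ on $\cC_j$. Moreover $|\omega_1|>\rho$ on $\overline{B_{r_2}}$ and $|\omega_2|>\rho$ on $\partial B_{r_3}$.

Take $m$ from Lemma~\ref{lem-tube} with $\Lambda=1$, and set $s=\pi/2$, $\ell=\pi m$, and $r_*=r_1\rho e^{-2\ell}$. For $j=1,2$, introduce logarithmic coordinates by
\[
\omega_j(x)=\rho\,e^{\,y_2-\ell+iy_1},\qquad y\in Q=(-\pi,\pi)\times(-\ell,\ell).
\]
The map $y\mapsto x$ preserves angles. Its Jacobian $J=|\det\partial x/\partial y|$ is bounded above and below in terms of $\ell$, $r_1$, and $r_2$, because $|\omega_j|<\rho<1$. It transforms $\hat L$ into $J^{-1}L$, where $L=\Delta+k^2J$. The set $E\cap\{r_*/r_1<|\omega_j|<\rho\}$ corresponds to an open set $D\subset Q\cap\{|y_1|<s\}$.

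Let $p_j$ be given on this set by Lemma~\ref{lem-tube}. Extend it to $E$ by $V$ where $|\omega_j|\le r_*/r_1$ and by zero where $|\omega_j|\ge\rho$. If $r_0<r_*$, the assumptions of Proposition~\ref{pro} hold, with $M$ depending only on $\gamma$, $r_1$, $r_2$, and $k$. By the last assertion of Lemma~\ref{lem-WP}, $K$ depends only on $r_1$, $r_2$, $k$, $R$, and $\Lambda$. The conclusion follows.
\end{proof}

\begin{remark}
The existence and uniqueness of $u_\delta$ follow from the same identities. In Theorem~\ref{thm1}, multiplication by $1+2i/\delta$ makes the form coercive modulo constants. For $k>0$, it makes $b_\delta$ coercive up to a compact term, so the Fredholm alternative applies. If $f=0$, then $\nabla u_\delta=0$ in $S$ by \eqref{energy}, and $u_\delta=0$ by \eqref{flip} and Lemma~\ref{lem-WP}.
\end{remark}

\end{document}
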